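\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{quex}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cdfin}{\underline{cd}}
\DeclareMathOperator{\gdfin}{\underline{gd}}
\DeclareMathOperator{\cdvc}{\underline{\underline{cd}}}
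\DeclareMathOperator{\gdvc}{\underline{\underline{gd}}}

\begin{document}

\title[Finiteness, quasi-isometry types and dimensions]{Finiteness properties, quasi-isometry types and dimensions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 20J05; Secondary 20F67, 55R35, 57M07}
\keywords{Quasi-isometry classes, Bredon cohomological dimension, type FP, hyperbolic groups, property (T)}

\begin{abstract}
Mart\'inez-Pedroza and S\'anchez Salda\~na found continuously many quasi-isometry types of finitely generated one-ended groups in each of three classes defined by a discrepancy between two notions of dimension. We prove that each class contains continuously many quasi-isometry types of Kazhdan groups of type $\FP_\infty$, and infinitely many of hyperbolic Kazhdan groups. Each also contains $N^{cN}$ types of one-ended hyperbolic groups with a presentation of length at most $N$, which is optimal up to the constant $c$. The same holds for the Eilenberg--Ganea phenomenon for virtually abelian subgroups of rank at most $k$, for all $k$ at once. This answers both of their questions.

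The main new construction is a continuum of groups of type $\FP$ whose ordinary and virtually cyclic cohomological dimensions are at most two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a discrete group $G$ and a ring $R$, write $\cd_R(G)$ for the cohomological dimension of $G$ over $R$. For $k\geq0$, let $\calF_k$ be the family of subgroups that are virtually $\Z^r$ for some $r\le k$, and write $\cd_{\calF_k}(G)$ and $\gd_{\calF_k}(G)$ for the associated Bredon cohomological and geometric dimensions. The case $k=0$ gives the proper dimensions $\cdfin$, $\gdfin$, and $k=1$ gives the virtually cyclic dimensions $\cdvc$, $\gdvc$.

Mart\'inez-Pedroza and S\'anchez Salda\~na \cite{MS21} proved that each of the conditions
\[
(\cdfin,\gdfin)=(2,3),\qquad (\cdvc,\gdvc)=(2,3),\qquad (\cd_\Q,\cd_\Z)=(2,3)
\]
holds for continuously many pairwise non-quasi-isometric finitely generated one-ended groups. They asked whether each condition holds for infinitely many quasi-isometry types of finitely presented groups, and whether their theorem extends to the families $\calF_k$. Our main result strengthens their theorem and answers both questions. The \emph{length} of a presentation is the number of generators plus the total length of the relators.

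\begin{thmx}\label{thm:main}
Each of the classes
\begin{enumerate}
\item $\{G \colon \cd_{\calF_k}(G)=2 \text{ and } \gd_{\calF_k}(G)=3 \text{ for every } k\geq 0\}$,
\item $\{G \colon \cd_\Q(G)=2 \text{ and } \cd_\Z(G)=3\}$
\end{enumerate}
contains
\begin{enumerate}
\item[(a)] continuously many pairwise non-quasi-isometric groups of type $\FP_\infty$ with property~{\rm(T)};
\item[(b)] infinitely many pairwise non-quasi-isometric hyperbolic groups with property~{\rm(T)};
\item[(c)] at least $N^{cN}$ pairwise non-quasi-isometric one-ended hyperbolic groups with a presentation of length at most $N$, for some $c>0$ and all large $N$.
\end{enumerate}
\end{thmx}

Infinite groups with property (T) are finitely generated and one-ended, so (a) contains the main theorem of \cite{MS21}. By countability, type $\FP_\infty$ cannot be replaced with finite presentability in (a). The bound in (c) is sharp up to the value of $c$, since there are only $N^{O(N)}$ presentations of length at most $N$.

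By a \emph{dimension function} we mean any of the functions $\cd_R$ and $\cd_{\calF_k}$. None of them increases on passing to a subgroup. We call $G$ a \emph{thin overgroup} of $A$ if $A\leq G$ and $d(G)\leq\max\{2,d(A)\}$ for every dimension function $d$. A group is \emph{NRH} if it is not hyperbolic relative to any finite collection of proper subgroups.

The first ingredient of the proof, and the main construction of the article, is the following.

\begin{thmx}[Section~\ref{sec:FP}]\label{thm:FP}
There are continuously many pairwise non-quasi-isometric infinite NRH groups $B$ of type $\FP$ such that $B$ contains no $\Z^2$ and $d(B)\leq 2$ for every dimension function $d$.
\end{thmx}

Leary \cite{Lea18}, extending the work of Bestvina and Brady \cite{BB97}, constructed uncountably many groups of type $\FP$. Kropholler, Leary and Soroko \cite{KLS20} showed that these fall into continuously many quasi-isometry classes. Those groups contain $\Z^2$, and $\cdvc(\Z^2)=3$, so they do not embed in any group of class (1). We keep Leary's idea of branching over an arbitrary set of orbits of vertices with acyclic links. The role of $\Z^2$ is taken by the Baumslag--Solitar group $BS(1,5)$. It has a malnormal collection of four cyclic subgroups $\langle x_i\rangle$ with $x_1^nx_2^nx_3^nx_4^n=1$ for all $n$. The space that we branch is a $\CAT(-1)$ analogue of the cube complexes with coupled links of Kropholler and Vigolo \cite{KV}.

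The second ingredient is an embedding theorem. We write $F_2$ for the free group on $u,v$.

\begin{thmx}[Section~\ref{sec:filling}]\label{thm:filling}
Let $E$ be a finitely generated group. There is a thin overgroup $G$ of $E$ that has property {\rm(T)}, contains $E\ast F_2$ as a malnormal subgroup, and is hyperbolic relative to it. If $E$ is of type $\FP_n$ (where $n\leq\infty$), finitely presented, or hyperbolic, then so is $G$.
\end{thmx}

For ordinary cohomology, this use of Dehn filling is due to Petrosyan and Sun \cite{PS24}; see also Fournier-Facio and Sun \cite{FFS25}. What we add is the control of the Bredon dimensions.

The third ingredient is a pair of statements that separate quasi-isometry types.

\begin{propx}[Section~\ref{sec:QI}]\label{prop:peripheral}
Let $(G_i)_{i\in I}$ be an uncountable family of pairwise quasi-isometric finitely generated relatively hyperbolic groups. Let $B_i$ be an infinite NRH peripheral subgroup of $G_i$. Then $B_i$ and $B_j$ are quasi-isometric for some $i\neq j$.
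\end{propx}

\begin{propx}[Section~\ref{sec:QI}]\label{prop:count}
Let $G$ be a finitely presented group with property {\rm(T)} that has a malnormal pair of infinite cyclic subgroups $\{\langle u\rangle,\langle v\rangle\}$. For some $c>0$ and all large $N$, there are at least $N^{cN}$ pairwise non-quasi-isometric one-ended thin overgroups of $G$ with a presentation of length at most $N$. They are hyperbolic if $G$ is.
\end{propx}

Together these give a statement about an arbitrary finitely generated group, of which Theorem~\ref{thm:main} is a special case.

\begin{thmx}\label{thm:abstract}
Let $A$ be a finitely generated group.
\begin{enumerate}
\item[(a)] There are continuously many pairwise non-quasi-isometric thin overgroups of $A$ with property {\rm(T)}, which are of type $\FP_n$ whenever $A$ is.
\item[(b)] If $A$ is hyperbolic, then it has infinitely many pairwise non-quasi-isometric hyperbolic thin overgroups with property {\rm(T)}.
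\item[(c)] If $A$ is finitely presented, then for some $c>0$ and all large $N$ it has at least $N^{cN}$ pairwise non-quasi-isometric one-ended thin overgroups with a presentation of length at most $N$. They are hyperbolic if $A$ is.
\end{enumerate}
\end{thmx}

\begin{proof}
If $d(B)\leq2$ for every $d$, then $A\ast B$ is a thin overgroup of $A$ by Corollary~\ref{cor:trees}.

(a) For each group $B$ of Theorem~\ref{thm:FP}, apply Theorem~\ref{thm:filling} to $E=A\ast B$. The resulting group $G_B$ is a thin overgroup of $A$ with property (T), and it is of type $\FP_n$ if $A$ is. It is hyperbolic relative to $A\ast B\ast F_2$, and hence relative to $\{A,B\}$ by \cite[Corollary~1.14]{DS05}. By Proposition~\ref{prop:peripheral}, a given quasi-isometry class contains $G_B$ for only countably many $B$. So continuously many classes occur.

(b) For $q\geq3$, let $B_q$ be the commutator subgroup of the graph product of five copies of $\Z/q$ over a pentagon. It acts freely and cocompactly on Bourdon's two-dimensional hyperbolic building $I_{5,q}$, so $d(B_q)\le 2$ by Corollary~\ref{cor:relhyp}. Theorem~\ref{thm:filling} applied to $A\ast B_q$ gives a hyperbolic thin overgroup $G_q$ of $A$ with property (T), in which $B_q$ is undistorted.

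The conformal dimension of the boundary of a hyperbolic group is finite, and it is monotone under quasi-isometric embeddings \cite{MT10}. For $B_q$ it equals $1+\log(q-1)/\operatorname{arccosh}(3/2)$ by \cite{Bou97}. Hence this quasi-isometry invariant takes infinitely many values on the groups $G_q$. (Conformal dimension is used in the same way for Coxeter groups in \cite{FGLS25,CDSS25}.)

(c) Apply Theorem~\ref{thm:filling} to $E=A$. The pair $\{\langle u\rangle,\langle v\rangle\}$ is malnormal in $A\ast F_2$, and therefore in $G$. Now apply Proposition~\ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fluch and Leary \cite{FL14}, building on Brady, Leary and Nucinkis \cite{BLN01}, give a hyperbolic group with $\cdfin=\cdvc=2$ and $\gdfin=\gdvc=3$. In a hyperbolic group $\calF_k=\calF_1$ for all $k\geq1$, so this group lies in class (1). Class (2) contains a hyperbolic group by Bestvina and Mess \cite{BM91}.

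Both classes are closed under passing to thin overgroups. Indeed, all the dimensions involved are monotone, and $\gd_\calF\leq\max\{3,\cd_\calF\}$ for every family $\calF$ by \cite{LM00}. Theorem~\ref{thm:ab-placeholder-free}\label{proof:main}%
\end{proof}
\end{document}
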